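\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The range of rigidity for linear strands]{The Range of Rigidity for Linear Strands of Generic Initial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give optimal forms of the two rigidity theorems of Murai and Singla for graded Betti numbers. First, let $S$ be a polynomial ring of characteristic $p>0$ and let $i>1$. We prove that $\beta_{i,i+k}(S/I)=\beta_{i,i+k}(S/\Gin(I))$ forces the same equality for all larger $i$ if $k<(i-1)(p-1)$, and that this fails for every larger $k$. For total Betti numbers the exact range is $\reg(S/I)\le i(p-1)$. Second, over an exterior algebra, we weaken the hypothesis of equality to an inequality with the best possible bound. In particular, if $J$ is not componentwise linear, then $\beta_i(E/\Gin(J))-\beta_i(E/J)\ge\min\{i^2,2i+1\}$ for every $i\ge1$.
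\end{abstract}

\section*{Introduction}

The subject of this paper is how much one graded Betti number tells about the difference between the resolution of an ideal and that of its generic initial ideal.

Let $K$ be an infinite field. Let $R$ be the polynomial ring $S$ or the exterior algebra $E$ on $x_1,\dots,x_n$ over $K$, with graded maximal ideal $\mm$. All ideals are graded and proper. Fix a term order on $\NN^n$ with $x_1>\dots>x_n$, and write $\Gin(I)$ for the generic initial ideal of $I\subset R$. The order is arbitrary, except where the reverse lexicographic order is specified. Set
$$\Delta_{i,k}(I)=\beta^R_{i,i+k}\big(R/\Gin(I)\big)-\beta^R_{i,i+k}(R/I),\qquad \Delta_i(I)=\sum_k\Delta_{i,k}(I).$$
These numbers are nonnegative.

Consider for the moment the reverse lexicographic order, and assume $\chara K=0$ if $R=S$. Aramova, Herzog and Hibi \cite[Theorems 1.1 and 2.1]{Stable} showed that all $\Delta_{i,k}(I)$ vanish exactly when $I$ is componentwise linear. Conca, Herzog and Hibi \cite{CHH} showed that, over $S$, $\Delta_i(I)=0$ with $i\ge1$ implies $\Delta_q(I)=0$ for $q\ge i$. Murai and Singla \cite{MS} proved the graded version: if $\Delta_{i,k}(I)=0$ for some $i>1$, then $\Delta_{q,k}(I)=0$ for all $q\ge i$ when $R=S$, and for all $q\ge1$ when $R=E$. They also extended this to other term orders.

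In characteristic $p>0$, a generic initial ideal in $S$ is only $p$-Borel. The resolutions of such ideals are as complicated as those of arbitrary monomial ideals, by Caviglia and Kummini \cite{CK}. The results in this setting that we know of avoid the difficulty. They use the bound by generic annihilator numbers \cite{CHH,MS}, or assume that the initial ideal is stable or componentwise linear \cite{NR,CV}, or replace $\Gin(I)$ by another ideal \cite{JN,CS}. Our first theorem concerns $\Gin(I)$ itself, with no assumption on $I$.

\begin{Theorem}\label{main}
Suppose $\chara K=p>0$, and let $i>1$ and $k\ge0$.
\begin{itemize}
\item[(a)] Let $k<(i-1)(p-1)$. If $I\subset S$ satisfies $\Delta_{i,k}(I)=0$, then $\Delta_{q,k}(I)=0$ for all $q\ge i$.
\item[(b)] Let $k\ge(i-1)(p-1)$ and $n\ge i+2$. Then some $I\subset S$ satisfies $\Delta_{q,k}(I)=0$ for all $q\le i$ and $\Delta_{i+1,k}(I)=1$. For odd $p$ it suffices that $n\ge i+1$.
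\end{itemize}
\end{Theorem}

Thus every strand is rigid from an explicit homological degree on, in every characteristic. When $k+1<p$, the relevant components of $\Gin(I)$ are strongly stable and (a) is to be expected. The substance of (a) is the range $k+1\ge p$. For total Betti numbers we obtain the following.

\begin{Theorem}\label{total}
Suppose $\chara K=p>0$, use the reverse lexicographic order, and let $i\ge1$.
\begin{itemize}
\item[(a)] If $\reg(S/I)\le i(p-1)$ and $\Delta_i(I)=0$, then $\Delta_q(I)=0$ for all $q\ge i$.
\item[(b)] For all $\rho>i(p-1)$ and $n\ge i+3$ there is $I\subset S$ with $\reg(S/I)=\rho$, $\Delta_1(I)=\dots=\Delta_i(I)=0$ and $\Delta_{i+1}(I)=1$.
\item[(c)] As $I$ ranges over all ideals of $S$, the polynomials $\sum_q\Delta_q(I)t^q$ are exactly the polynomials $(1+t)(c_1t+\dots+c_{n-1}t^{n-1})$ with $c_1,\dots,c_{n-1}\in\NN$.
\end{itemize}
\end{Theorem}

By (c), no rigidity of total Betti numbers survives once the regularity is unrestricted.

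Over $E$ the theorem of Murai and Singla holds in every characteristic. Here we weaken its hypothesis. For $d\ge2$ and $i\ge1$, put
$$a_d(i)=\binom{i+d-1}{i-1},\qquad b_d(i)=\binom{i+d-2}{i-1}+\binom{i+d-3}{i-1}.$$

\begin{Theorem}\label{gap}
Let $n\ge4$, $1\le k\le n-2$ and $i>1$. Let $\gamma_{i,k}$ be the least of the numbers $a_d(i+k-d)$ and $b_d(i+k-d)$, where $d\in\{k,k+1\}$ and $2\le d\le n-2$. If $J\subset E$ satisfies $\Delta_{i,k}(J)<\gamma_{i,k}$, then $\Delta_{q,k}(J)=0$ for all $q\ge1$. Moreover, some $J\subset E$ has $\Delta_{i,k}(J)=\gamma_{i,k}$.
\end{Theorem}

For the remaining values of $n$ and $k$, the $k$-th strands always agree. For fixed $k$ with $2\le k\le n-2$, the number $\gamma_{i,k}$ grows like $i^{k-1}$. The result of \cite{MS} corresponds to the bound $1$.

We regard linear strands as modules over the Koszul dual algebra, as in \cite{EFS}, and pass to initial modules of cycles, a device also used in \cite{CM}. The main new step is Proposition \ref{gen}, which bounds the degrees of the generators of the module of cycles of a $p$-Borel space.

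The plan of the paper is as follows. In \S1, we express cancellation numbers through modules of cycles. In \S2, we prove the rigidity statements over $S$. In \S3, we construct the ideals which show that they are optimal. In \S4, we treat the exterior algebra. In \S5, we determine in which characteristics the criterion of \cite[Theorem 0.1]{MS} for the equality of two whole strands is valid.

\section{Cancellation numbers and modules of cycles}

In this section $R$ is either $S$ or $E$. Let $T$ be the exterior algebra on $y_1,\dots,y_n$ if $R=S$, and let $T=K[y_1,\dots,y_n]$ if $R=E$. Let $D_d$ be the dual space of $R_d$, with basis $\{u^*\}$ dual to the monomials, and let $D=\bigoplus_d D_d$. Denote by $\partial_j\colon D_d\to D_{d-1}$ the transpose of left multiplication by $x_j$. On $D\otimes T$ define
$$\partial(f\otimes w)=\sum_{j=1}^n\partial_jf\otimes y_jw .$$
This map commutes with right multiplication by $T$. We give $(x^a)^*\otimes y^b$ the \emph{multidegree} $a+b\in\NN^n$; it is preserved by $\partial$. We write $\varepsilon_j$ for the unit vectors, and identify a set $F\subset\{1,\dots,n\}$ with $\sum_{j\in F}\varepsilon_j$. The \emph{degree} of an element of $D_d\otimes T$ means its degree in $T$.

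For an ideal $I$, the complex $I^\perp\otimes T$ is the graded $K$-dual of the Koszul complex of $R/I$, or of its Cartan complex if $R=E$. Both compute $\operatorname{Tor}^R(K,R/I)$; see \cite[Theorem 2.2]{AHH} for the latter. Hence $\beta^R_{i,i+k}(R/I)$ is the dimension of the middle homology of
\begin{equation}\label{cx}
I_{k+1}^\perp\otimes T_{i-1}\longrightarrow I_k^\perp\otimes T_i\longrightarrow I_{k-1}^\perp\otimes T_{i+1}.
\end{equation}
Taking $I=0$, we see that $D\otimes T$ is exact except at $D_0\otimes T_0$.

Fix $d$. For a subspace $P\subset D_d$ we consider the graded right $T$-modules
$$Z(P)=(P\otimes T)\cap\Ker\partial,\qquad L(P)=(D_d\otimes T)/(P\otimes T+Z),$$
where $Z=Z(D_d)$. Their Hilbert functions are unchanged by linear changes of coordinates. Set
$$c_i^d(I)=\dim Z\big(\Gin(I)_d^\perp\big)_i-\dim Z(I_d^\perp)_i .$$
This number depends only on $i$ and the space $I_d$. It is zero if $I_d=0$ or $I_d=R_d$, in particular if $d=0$. It is zero for $i=0$, since $\partial$ is injective on $D_d\otimes T_0$ for $d\ge1$. If $R=S$, it is also zero for $i\ge n$, since $T_{n+1}=0$.

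The ideals $I$ and $\Gin(I)$ have the same Hilbert function, so \eqref{cx} gives
\begin{equation}\label{delta}
\Delta_{i,k}(I)=c_i^k(I)+c_{i-1}^{k+1}(I)\qquad(i\ge1,\ k\ge0).
\end{equation}
By induction on $i$, the numbers $\Delta_{i,k}(I)$ determine the numbers $c_i^d(I)$. For $R=S$ the latter are the cancellation numbers of \cite{G}, denoted $c_{i,i+d}(I)$ in \cite[\S6]{MS}.

\begin{Lemma}\label{two}
Let $d\ge1$, $P=I_d^\perp$ and $Q=\Gin(I)_d^\perp$. There are multigraded $T$-submodules $Z'\subset Z(Q)$ and $C\subset L(Q)$ such that, for all $i$,
$$c_i^d(I)=\dim\big(Z(Q)/Z'\big)_i=\dim L(Q)_i-\dim L(P)_i=\dim C_i .$$
In particular $c_i^d(I)\ge0$.
\end{Lemma}

\begin{proof}
We may assume that $\Gin(I)=\ini(I)$. Order the multidegrees by the term order. For a graded subspace $U\subset D_d\otimes T$, let $\low(U)$ be spanned by the lowest multihomogeneous components of the nonzero homogeneous elements of $U$. Then $U$ and $\low(U)$ have the same Hilbert function. The order is compatible with addition, so $\low(U)$ is a submodule if $U$ is.

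If $f\in D_d$ has lowest term $u^*$ and $w\in R_d$ has initial term $u$, then $f(w)\ne0$. Hence $\low(P)\subset Q$. Comparing dimensions, we get $\low(P)=Q$ and $\low(P\otimes T)=Q\otimes T$. Also $\low(Z)=Z$, since $Z$ is multigraded. Therefore
$$\low(Z(P))\subset Z(Q),\qquad Q\otimes T+Z\subset\low(P\otimes T+Z).$$
Take $Z'=\low(Z(P))$ and $C=\low(P\otimes T+Z)/(Q\otimes T+Z)$. The first and third equalities follow. The second holds because $Z(P)=(P\otimes T)\cap Z$, so that $\dim L(P)_i-\dim Z(P)_i$ depends on $P$ only through $\dim P$.
\end{proof}

\begin{Corollary}\label{prop}
If $Z(Q)$ is generated in degrees $\le r$ and $c_i^d(I)=0$ for some $i\ge r$, then $c_q^d(I)=0$ for all $q\ge i$.
\end{Corollary}

\begin{proof}
The module $Z(Q)/Z'$ is generated in degrees $\le i$ and vanishes in degree $i$.
\end{proof}

\section{Graded rigidity in arbitrary characteristic}

In this section $R=S$ and $p=\chara K\ge0$. For $d\ge1$ put
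$$r(d)=\Big\lceil \frac d{p-1}\Big\rceil\ \text{ if }p>0,\qquad r(d)=1\ \text{ if }p=0.$$
Generic initial ideals are Borel-fixed. By \cite[Theorems 15.20 and 15.23]{E}, the space $N=\Gin(I)_d$ therefore has the following property:
\begin{equation}\label{borel}
x^b\in N,\quad l<j,\quad b_j\ne0\text{ in }K\quad\Longrightarrow\quad x^bx_l/x_j\in N .
\end{equation}
Explicit Koszul cycles are known for stable ideals \cite{AH} and for certain $p$-Borel ideals \cite{P}. The next result needs no explicit description. Its proof starts from the classical Euler homotopy of the de Rham complex.

\begin{Proposition}\label{gen}
Let $d\ge1$, let $N\subset S_d$ be spanned by monomials and satisfy \eqref{borel}, and let $Q=N^\perp$. Then the $T$-module $Z(Q)$ is generated in degrees $\le r(d)$.
\end{Proposition}

\begin{proof}
Write $[b]=(x^b)^*$, so that $\partial_l[b]=[b-\varepsilon_l]$, which is read as $0$ if $b_l=0$. Define
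$$\mu_j[b]=(b_j+1)[b+\varepsilon_j].$$
We claim that
\begin{equation}\label{stab}
\partial_l\mu_j(Q)\subset Q\qquad\text{for }l\le j .
\end{equation}
This is clear for $l=j$. Let $l<j$ and $[b]\in Q$, and suppose that $\partial_l\mu_j[b]=(b_j+1)[b+\varepsilon_j-\varepsilon_l]$ is not in $Q$. Then $b_j+1\ne0$ in $K$ and $x^bx_j/x_l\in N$. Now \eqref{borel} gives $x^b\in N$, a contradiction.

Let $\iota_j$ be the antiderivation of $T$ with $\iota_j(y_l)=\delta_{jl}$, and put $h_j=\mu_j\otimes\iota_j$. Then
\begin{equation}\label{euler}
(\partial h_j+h_j\partial)\,\omega=a_j\,\omega\qquad\text{for $\omega$ of multidegree }a .
\end{equation}
Indeed, for $l\ne j$ the maps $\partial_l$ and $\mu_j$ commute, while $\iota_j$ anticommutes with multiplication by $y_l$. So only $\partial_j\mu_j\otimes y_j\iota_j+\mu_j\partial_j\otimes\iota_jy_j$ remains. This multiplies $[b]\otimes y^F$ by $b_j+1$ if $j\in F$, and by $b_j$ if $j\notin F$.

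Now let $i>r(d)$, and let $0\ne\omega\in Z(Q)_i$ have multidegree $a$. We must show that $\omega\in Z(Q)\,T_{\ge1}$. We have $|a|=d+i$ and $|\supp a|\ge i$. If $p>0$, the assumption on $i$ says that
\begin{equation}\label{range}
d\le(i-1)(p-1).
\end{equation}
Some $a_j$ is nonzero in $K$. Otherwise $p>0$ and $d+i\ge pi$, contrary to \eqref{range}. Let $j$ be the largest such index, and let $H=\{l>j:a_l>0\}$. Thus $a_l$ is a positive multiple of $p$ for $l\in H$, and $H=\emptyset$ if $p=0$.

Put $\eta=a_j^{-1}h_j\omega$. By \eqref{euler}, $\partial\eta=\omega$. The element $\eta$ has multidegree $a$ and does not involve $y_j$. So we can write
$$\eta=\sum_{G\subset\{1,\dots,j-1\}}\eta_G\,y^G,\qquad \eta_G\in\mu_j(Q)\otimes\textstyle\bigwedge\langle y_l:l\in H\rangle ,$$
where $\eta_G$ has degree $i-1-|G|$.

We show that each $\partial\eta_G$ lies in $Z(Q)$. Split $\partial=\partial'+\partial''$, where $\partial'$ collects the summands with $l\le j$ and $\partial''$ those with $l>j$. By \eqref{stab}, $\partial'\eta_G\in Q\otimes T$ for all $G$. Hence
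$$\sum_G(\partial''\eta_G)\,y^G=\omega-\partial'\eta\in Q\otimes T .$$
Each $\partial''\eta_G$ involves only variables $y_l$ with $l>j$. So different summands on the left involve different monomials of $T$, and each $\partial''\eta_G$ lies in $Q\otimes T$. Thus $\partial\eta_G\in Q\otimes T$, and it is a cycle because $\partial^2=0$.

Since $\omega=\sum_G(\partial\eta_G)y^G$, we are done if $\eta_\emptyset=0$. Suppose that $\eta_\emptyset\ne0$. Then $|H|\ge i-1\ge1$, so $p>0$ and
$$d+i=|a|\ \ge\ a_j+p|H|\ \ge\ 1+p(i-1).$$
By \eqref{range}, equality holds throughout. Therefore $|H|=i-1$ and $a=\varepsilon_j+p\sum_{l\in H}\varepsilon_l$. In particular $|\supp a|=i$, so $\omega$ is a scalar multiple of
$$\big(f\otimes y^H\big)\,y_j,\qquad f=\Big(\prod_{l\in H}x_l^{p-1}\Big)^{\!*},$$
and $f\in Q$. Finally $f\otimes y^H$ is a cycle, because $\partial_lf=0$ for $l\notin H$ and $y_ly^H=0$ for $l\in H$. So $\omega\in Z(Q)\,T_{\ge1}$ in this case too.
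\end{proof}

Together with Corollary \ref{prop}, this gives the main result of the section.

\begin{Theorem}\label{crigid}
Let $I\subset S$ and $d\ge1$. If $c_i^d(I)=0$ for some $i\ge r(d)$, then $c_q^d(I)=0$ for all $q\ge i$.
\end{Theorem}

For $p=0$ this recovers the rigidity of cancellation numbers in \cite[\S6]{MS}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{delta} and nonnegativity, $c_i^k(I)=c_{i-1}^{k+1}(I)=0$. The hypothesis on $k$ says that $r(k+1)\le i-1$, and so $r(k)\le i$ if $k\ge1$. Theorem \ref{crigid} gives $c_q^k(I)=c_{q-1}^{k+1}(I)=0$ for all $q\ge i$. Now apply \eqref{delta} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}(a)]
By \eqref{delta}, $c_i^d(I)=0$ for all $d$. If $d\le i(p-1)$, then $c_q^d(I)=0$ for all $q\ge i$ by Theorem \ref{crigid}. Let $d>i(p-1)$. By Bayer and Stillman \cite{BS}, $\reg(S/\Gin(I))=\reg(S/I)$ in every characteristic, and this number is less than $d$. So $\Delta_{q,d}(I)=0$, and hence $c_q^d(I)=0$, for all $q\ge1$. Now \eqref{delta} gives $\Delta_q(I)=0$ for $q>i$.
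\end{proof}

\section{Ideals with prescribed cancellations}

In this section $R=S$ and $\chara K=p>0$. We write $c^d(I;t)=\sum_ic_i^d(I)t^i$. Let $\nu>1$ be a power of $p$, let $1\le r\le n$ and $1\le s\le\nu-1$, and set
$$u=x_{n-r+1}^{\,s}(x_{n-r+2}\cdots x_n)^{\nu-1},\qquad d=\deg u=(r-1)(\nu-1)+s .$$

\begin{Lemma}\label{hyper}
Let $I$ be an ideal with $I_d=\Ker f$, where $f=u^*+v^*$.
\begin{itemize}
\item[(a)] If $n\ge r+1$, $x_n^2$ divides $u$, and $v=ux_1/x_n$, then
$$c^d(I;t)=t^r(1+t)^{n-r-1}.$$
\item[(b)] If $\nu=2$, $r\ge2$, $n\ge r+2$, and $v=ux_1x_2/(x_{n-1}x_n)$, then
$$c^d(I;t)=t^r(1+2t)(1+t)^{n-r-2}.$$
\end{itemize}
\end{Lemma}

\begin{proof}
Let $M$ be the degree $d$ part of $(x_1^\nu,\dots,x_n^\nu)$. It is stable under $\GL_n(K)$, and in both cases $M\subset I_d$. The monomial $u$ is the smallest one of degree $d$ outside $M$. Indeed, in any other such monomial some $x_l$ can be replaced by an $x_j$ with $j>l$ so that all exponents stay below $\nu$.

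For $g\in\GL_n(K)$, the hyperplane $g(I)_d$ contains $M$. It does not contain $u$ when $g=1$, hence not when $g$ is generic. For generic $g$, a generator of $g(I)_d^\perp$ therefore has lowest term $u^*$. As in the proof of Lemma \ref{two}, we get $\Gin(I)_d^\perp=Ku^*$.

Suppose that the elements $\partial_j\varphi$ of some $\varphi\in D_d$ span a space of dimension $m$. Write $\sum_j\partial_j\varphi\otimes y_j=\sum_{l=1}^m\varphi_l\otimes z_l$, where both the $\varphi_l$ and the linear forms $z_l$ are linearly independent. Then $\varphi\otimes w$ is a cycle if and only if $z_lw=0$ for all $l$. So $Z(K\varphi)=\varphi\otimes z_1\cdots z_mT$, which has Hilbert series $t^m(1+t)^{n-m}$.

For $\varphi=u^*$ we have $m=r$. It remains to check that for $\varphi=f$ we have $m=r+1$ in (a) and $m=r+2$ in (b). In (a), the nonzero $\partial_jf$ are those with $j=1$ or $j>n-r$. For $j>n-r$, the term $(v/x_j)^*$ occurs in $\partial_jf$ and in no other $\partial_lf$, since $x_1$ divides $v/x_j$ but not $u$. So these $r+1$ elements are independent. In (b) there are $r+2$ nonzero $\partial_jf$. No two of them share a term, because $\gcd(u,v)$ has degree $d-2$.
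\end{proof}

\begin{Lemma}\label{ops}
\begin{itemize}
\item[(a)] For $e\ge0$ and every $j$, one has $c^j(x_1^eI;t)=c^{j-e}(I;t)$, where the right side is $0$ if $j<e$.
\item[(b)] Let $I'\subset S'=K[x_1,\dots,x_m]$ with $m\le n$. For the reverse lexicographic order, $c^j(I'S;t)=c^j(I';t)$ for every $j$.
\end{itemize}
\end{Lemma}

\begin{proof}
The cancellation numbers are determined by the two Betti tables. Multiplication by $x_1^e$ shifts the Betti table of an ideal, and extension from $S'$ to $S$ preserves it. So it suffices to see that both operations commute with $\Gin$.

For (a), this holds because $\ini(g(x_1)^e)=x_1^e$ for generic $g$. For (b), setting $x_{m+1}=\dots=x_n=0$ turns a generic transform of $I'S$ into a generic transform of $I'$. This substitution commutes with taking reverse lexicographic initial ideals \cite[Proposition 15.12]{E}. Hence $\Gin(I')S\subset\Gin(I'S)$, and the Hilbert functions of these two ideals agree.
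\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(b) and \ref{total}(b)]
Let $r\ge2$ and $d'>(r-1)(p-1)$. Assume $n\ge r+1$ if $p$ is odd, and $n\ge r+2$ if $p=2$. Apply Lemma \ref{hyper} with $\nu=p$ and $s=1$, so that $d=(r-1)(p-1)+1\le d'$. We use part (a) for odd $p$ and part (b) for $p=2$. Put
$$I=x_1^{d'-d}\big((\Ker f)+\mm^{d+1}\big).$$
The ideal in parentheses is zero in degrees $<d$ and contains all forms of degree $>d$. So $\reg(S/I)=d'$, and by Lemma \ref{ops}(a),
\begin{equation}\label{ex}
c^{d'}(I;t)=t^r+\text{higher terms},\qquad c^j(I;t)=0\ \text{ for }j\ne d'.
\end{equation}
By \eqref{delta}, the choice $(r,d')=(i,k+1)$ proves Theorem \ref{main}(b), and the choice $(r,d')=(i+1,\rho)$ proves Theorem \ref{total}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}(c)]
Put $c(I;t)=\sum_jc^j(I;t)$. By \eqref{delta}, this is a finite sum and $\sum_q\Delta_q(I)t^q=(1+t)c(I;t)$. Only $t,\dots,t^{n-1}$ occur in $c(I;t)$, with nonnegative coefficients. For the converse, note that $c(\mm;t)=0$. It is thus enough to find, for given $I$ and $1\le r\le n-1$, an ideal $\tilde I$ with $c(\tilde I;t)=c(I;t)+t^r$.

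Choose $\nu\ge3$ so large that, with $d=r(\nu-1)$, we have $c^j(I;t)=0$ for all $j\ge d-2$. In $S'=K[x_1,\dots,x_{r+1}]$, take $f$ as in Lemma \ref{hyper}(a) with $s=\nu-1$, and put
$$I'=(x_1^2)+(\Ker f)+(x_1,\dots,x_{r+1})^{d+1}\subset S'.$$
Since $x_1^2$ divides neither $u$ nor $v$, we have $I'_d=\Ker f$. Hence $c^d(I';t)=t^r$, and clearly $c^j(I';t)=0$ for $j>d$. By Lemma \ref{ops}(b), the same holds for $I'S$.

Let $\tilde I=x_1^2I+(I'S)_{\ge d}$. This ideal agrees with $x_1^2I$ in degrees $<d$. It agrees with $I'S$ in degrees $\ge d$, because $x_1^2\in I'$. By Lemma \ref{ops}(a) and the choice of $d$, we get $c(\tilde I;t)=c(I;t)+t^r$.
\end{proof}

\begin{Example}
Let $p=3$ and $n=3$. Let $I$ be generated by $x_2x_3^2-x_1x_2x_3$ and the eight cubic monomials not occurring in this binomial. This is the case $r=2$, $d'=3$ of \eqref{ex}, and $\Gin(I)$ is generated by all cubic monomials except $x_2x_3^2$. The minimal free resolutions are
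$$0\to S^3(-5)\oplus S(-6)\to S^{12}(-4)\to S^9(-3)\to I\to0,$$
$$0\to S^4(-5)\oplus S(-6)\to S^{12}(-4)\oplus S(-5)\to S^9(-3)\to\Gin(I)\to0 .$$
Thus $\Delta_{1,2}(I)=\Delta_{2,2}(I)=0$, while $\Delta_{3,2}(I)=1$.
\end{Example}

\begin{Remark}
One has $\Delta_{q,k}(I)=0$ for $q>n$. So for odd $p$, Theorem \ref{main} gives the exact range for each fixed $n>i$. For $p=2$ it does so for each $n>i+1$; we make no claim of optimality when $p=2$ and $n=i+1$.
\end{Remark}

\section{A gap theorem over an exterior algebra}

In this section $R=E$ and $T=K[y_1,\dots,y_n]$, and the characteristic is arbitrary. The monomial of $E$ with support $F$ is written $x_F$. Generic initial ideals in $E$ are strongly stable \cite[\S5.2]{HH}: if $x_F\in\Gin(J)$, $j\in F$, $l<j$ and $l\notin F$, then $x_{(F\setminus j)\cup l}\in\Gin(J)$.

Let $d\ge1$. By exactness of $D\otimes T$, the module $Z\subset D_d\otimes T$ is generated by the elements
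\begin{equation}\label{rel}
\partial(x_G^*\otimes1)=\sum_{j\in G}\pm\, x_{G\setminus j}^*\otimes y_j,\qquad |G|=d+1 .
\end{equation}
The first lemma is essentially contained in \cite{MS}. We include a direct proof.

\begin{Lemma}\label{first}
If $c_1^d(J)=0$, then $c_i^d(J)=0$ for all $i$.
\end{Lemma}

\begin{proof}
Let $Q=\Gin(J)_d^\perp$. By Corollary \ref{prop}, it suffices to show that $Z(Q)$ is generated in degree $1$. Let $\omega=\sum_F\lambda_Fx_F^*\otimes y^{a-F}\in Z(Q)$ have multidegree $a$, and let $j=\max\supp a$. Put
$$\eta=\sum_{F\not\ni j}\pm\lambda_F\,x_{F\cup j}^*\otimes y^{a-F-\varepsilon_j},$$
with the signs chosen so that $\omega-\partial\eta$ involves only $x_F^*$ with $j\in F$. The map $\partial_j\otimes y_j$ is injective on such elements, and the other summands of $\partial$ do not remove $j$. Hence the cycle $\omega-\partial\eta$ is zero.

If $j\notin F$ and $\lambda_F\ne0$, then $x_F\notin\Gin(J)$ and $\max F<j$. By strong stability, $x_{(F\cup j)\setminus l}\notin\Gin(J)$ for all $l\in F$. So $\partial(x_{F\cup j}^*\otimes1)\in Z(Q)_1$, and $\omega$ is a $T$-linear combination of these elements.
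\end{proof}

\begin{Proposition}\label{low}
Suppose that $c_q^d(J)\ne0$ for some $q$. Then $2\le d\le n-2$, and:
\begin{itemize}
\item[(a)] if $\dim J_d\ge2$, then $c_i^d(J)\ge a_d(i)$ for all $i\ge1$;
\item[(b)] if $\dim J_d=1$, then $c_i^d(J)\ge b_d(i)$ for all $i\ge1$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $d\le1$ or $d\ge n-1$, then $\GL_n(K)$ acts transitively on the subspaces of $E_d$ of any given dimension. So $J_d$ and $\Gin(J)_d$ differ by a change of coordinates, and all $c_q^d(J)$ vanish. Hence $2\le d\le n-2$. Put $N=\Gin(J)_d$, $Q=N^\perp$ and $P=J_d^\perp$.

(a) We first observe that
\begin{equation}\label{bij}
y_j\colon L(Q)_a\longrightarrow L(Q)_{a+\varepsilon_j}\ \text{ is bijective if }a_j>0 .
\end{equation}
Indeed, the multidegree $a$ part of $D_d\otimes T$ has the basis $x_F^*\otimes y^{a-F}$ with $F\subset\supp a$, and $y_j$ maps it onto the corresponding basis in multidegree $a+\varepsilon_j$. This bijection identifies the components of $Q\otimes T$. It also identifies those of $Z$, since $y_j$ commutes with $\partial$ and is injective on $D_{d-1}\otimes T$.

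Let $C\subset L(Q)$ be as in Lemma \ref{two}. By Lemma \ref{first}, there is a nonzero $\xi\in C_1$ of some multidegree $a$. It is enough to find $d+1$ variables such that no monomial in them annihilates $\xi$. For then the multiples of $\xi$ by these monomials have distinct multidegrees, and $\dim C_i\ge\binom{i+d-1}{d}=a_d(i)$.

Let $A=\supp a$, so that $|A|$ is $d$ or $d+1$. If $|A|=d+1$, we are done by \eqref{bij}. Let $|A|=d$. Then we may assume that $\xi$ is the class of $x_A^*\otimes y^{a-A}$, and $x_A\in N$.

There is $x_B\in N$ such that $B\setminus A$ consists of one element $j$. If $A\ne\{1,\dots,d\}$, replace $\max A$ by a smaller index outside $A$. If $A=\{1,\dots,d\}$, take $B=\{1,\dots,d-1,d+1\}$; this is possible since $N$ is strongly stable and $\dim N\ge2$.

In multidegree $a+\varepsilon_j$, the module $Z$ is spanned by $\zeta=\partial(x_{A\cup j}^*\otimes y^{a-A})$. If $\xi y_j=0$, then
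$$x_A^*\otimes y^{a-A}y_j-\lambda\zeta\in Q\otimes T\qquad\text{for some }\lambda\in K .$$
Since $x_B^*$ occurs in $\zeta$ and $x_B\in N$, we get $\lambda=0$. But then $x_A\notin N$, a contradiction. So $\xi y_j\ne0$. By \eqref{bij}, the variables indexed by $A\cup j$ have the required property.

(b) Let $J_d=Kw$, and let $s$ be the dimension of $\{\ell\in E_1:\ell w=0\}$. Evaluation at $w$ identifies $L(P)$ with $T$ modulo the linear forms $\sum_j\varphi(x_jw)y_j$, where $\varphi\in D_{d+1}$. These span a space of dimension $\dim E_1w=n-s$. So $L(P)$ is a polynomial ring in $s$ variables. Since $N=Kx_1\cdots x_d$, the module $L(Q)$ is likewise a polynomial ring in $d$ variables. By Lemma \ref{two},
\begin{equation}\label{one}
c_i^d(J)=\binom{i+d-1}{i}-\binom{i+s-1}{i}\qquad(i\ge1).
\end{equation}
The form $w$ is a product of $s$ linear forms and a form of degree $d-s$. If $s\ge d-1$, then $w$ is a product of $d$ linear forms, so $s=d$ and \eqref{one} vanishes. Hence $s\le d-2$. For $s=d-2$, the right side of \eqref{one} equals $b_d(i)$, and for smaller $s$ it is larger.
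\end{proof}

\begin{Example}\label{sharp}
Both bounds are attained, for all $i$ at once, whenever $2\le d\le n-2$. Let $m=x_5\cdots x_{d+2}$, with $m=1$ if $d=2$.

If $J_d$ is spanned by $(x_1x_2+x_3x_4)m$, then $s=d-2$ in \eqref{one}. So $c_i^d(J)=b_d(i)$.

Let $J_d$ be spanned by $x_1x_2m$ and $x_3x_4m$. No set of size $d+1$ contains the supports of both monomials. By \eqref{rel}, $L(P)$ is therefore a direct sum of two polynomial rings in $d$ variables. By strong stability, $N$ is spanned by $x_1\cdots x_{d-1}x_d$ and $x_1\cdots x_{d-1}x_{d+1}$. By \eqref{rel} again, $L(Q)$ is the quotient of $K[y_1,\dots,y_{d+1}]^2$ by one element $(y_{d+1},\pm y_d)$. Hence
$$c_i^d(J)=2\binom{i+d}{d}-\binom{i+d-1}{d}-2\binom{i+d-1}{d-1}=a_d(i).$$
In both cases we may take $J=(J_d)+\mm^{d+1}$. Then $c_i^j(J)=0$ for all $j\ne d$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{gap}]
By \eqref{delta}, $\Delta_{i,k}(J)$ is the sum of the numbers $c^d_{i+k-d}(J)$ for $d=k,k+1$, and $i+k-d\ge1$ in both cases. If this sum is less than $\gamma_{i,k}$, then Proposition \ref{low} gives $c_q^k(J)=c_q^{k+1}(J)=0$ for all $q$. Hence $\Delta_{q,k}(J)=0$ for all $q\ge1$. Each of the numbers whose minimum is $\gamma_{i,k}$ equals $\Delta_{i,k}(J)$ for one of the ideals in Example \ref{sharp}.
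\end{proof}

Murai and Singla \cite[\S4]{MS} showed that $\Delta_i(J)\ge1$ for all $i\ge1$ when $J$ is not componentwise linear. The optimal bound is the following.

\begin{Corollary}
Use the reverse lexicographic order. If $J\subset E$ is not componentwise linear, then
$$\Delta_i(J)\ge\min\{i^2,\,2i+1\}\qquad\text{for all }i\ge1 .$$
For all $n\ge4$ and $i\ge1$, equality holds for some $J$.
\end{Corollary}

\begin{proof}
By \cite[Theorem 2.1]{Stable} and \eqref{delta}, some $c_q^d(J)$ is nonzero, and $\Delta_i(J)\ge c_i^d(J)+c_{i-1}^d(J)$. Apply Proposition \ref{low}. For $i=1$ it gives $\Delta_1(J)\ge1$. Let $i>1$. The functions $a_d$ and $b_d$ do not decrease as $d$ grows, and
$$a_2(i)+a_2(i-1)=i^2,\qquad b_2(i)+b_2(i-1)=2i+1 .$$
This proves the bound. By Example \ref{sharp}, the ideal $(x_1x_2,x_3x_4)+\mm^3$ has $\Delta_i=i^2$ for $i\ge1$, and $(x_1x_2+x_3x_4)+\mm^3$ has $\Delta_i=2i+1$ for $i>1$.
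\end{proof}

\section{Linear components in positive characteristic}

We return to $S$, with $\chara K=p>0$ and the reverse lexicographic order. Let $I_{\langle d\rangle}$ be the ideal generated by $I_d$. In characteristic $0$, the following conditions are equivalent by \cite[Theorem 0.1]{MS}:
\begin{itemize}
\item[(i)] $\Delta_{i,k}(I)=0$ for all $i\ge1$;
\item[(ii)] both $I_{\langle k\rangle}$ and $I_{\langle k+1\rangle}$ have linear resolutions;
\item[(iii)] $\Delta_{1,k}(I)=\Delta_{1,k+1}(I)=0$.
\end{itemize}
The ideal $(x_1^p,x_2^p)$ is the familiar example in which (i) does not imply (ii); see \cite[Example 3.6]{JN}. We show that the equivalence of the two numerical conditions also breaks down, and we give its replacement.

\begin{Theorem}
Let $k\ge0$ and $r=\lceil(k+1)/(p-1)\rceil$.
\begin{itemize}
\item[(a)] Condition {\rm(i)} holds if and only if $\Delta_{i,k}(I)=0$ for $1\le i\le r+1$. If $r>1$ and $n\ge r+2$, then $r+1$ cannot be replaced by $r$.
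\item[(b)] If $k+1<p$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent.
\item[(c)] If $k+1\ge p$ and $n\ge4$, then {\rm(iii)} does not imply {\rm(i)}.
\end{itemize}
\end{Theorem}

\begin{proof}
We have $(r-1)(p-1)\le k<r(p-1)$. So (a) follows from Theorem \ref{main}(a) with $i=r+1$ and Theorem \ref{main}(b) with $i=r$.

By \eqref{delta}, condition (iii) says that $c_1^k(I)=c_1^{k+1}(I)=0$, and (i) says that $c_i^k(I)=c_i^{k+1}(I)=0$ for all $i$. Hence the ideal in \eqref{ex} whose parameters are $2$ and $d'=k+1$ proves (c). If $k+1<p$, then (i) and (iii) are equivalent by Theorem \ref{crigid}.

It remains to show, for $d<p$, that $c_1^d(I)=0$ if and only if $I_{\langle d\rangle}$ has a linear resolution. This is the usual crystallization argument \cite{G}; see also \cite{NR}. We may assume that $I=I_{\langle d\rangle}$. Then $c_1^d(I)=\Delta_{1,d}(I)$ is the number of minimal generators of $\Gin(I)$ in degree $d+1$. If $I$ has a linear resolution, this number is zero by \cite{BS}.

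Conversely, suppose that it is zero. Since $d<p$, the ideal generated by $\Gin(I)_d$ is strongly stable by \eqref{borel}, so it has a linear resolution \cite{EK}. In generic coordinates, the S-pairs belonging to its linear syzygies have degree $d+1$ and reduce to zero. By Buchberger's criterion, $\Gin(I)$ is generated in degree $d$. Therefore $\Gin(I)$, and with it $I$, has a linear resolution.
\end{proof}

\end{document}
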